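\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

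\title[Homothetic immersions of reflective submanifolds]{Homothetic immersions of reflective submanifolds: an elementary proof of the rank criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two commuting involutions of a semisimple Lie group $U$ determine a reflective submanifold $N$ of a symmetric space $U/K$, and a second symmetric space $U/U_+$. Using loop groups, Brander showed that the rank of $U/U_+$ decides whether a rescaled copy of $N$ can be locally immersed in $U/K$ with negative extrinsic curvature, keeping its tangent type and normal connection. He deduced that the only examples lie in real space forms, or are Lagrangian in complex ones, and that the compact examples of dimension at least two are never complete.

We prove these results by linear algebra and explicit formulas. The main observation is that the rank condition puts a plane rotation in the isotropy algebra of $U/K$, which must then have rank one.
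\end{abstract}

\keywords{Symmetric spaces; Reflective submanifolds; Isometric immersions}
\subjclass[2020]{Primary 53C42, 53B25; Secondary 53C35}

\maketitle

\section{Introduction}

This article gives a short, finite dimensional proof of the rank criterion of Brander \cite[Theorem 1.3]{B1}, together with the classification and global non-existence theorems which rest on it \cite[Theorems 1.4 and 1.5]{B1}.

\subsection{Background}
Let $\tau$ and $\sigma$ be commuting involutions of a connected semisimple Lie group $U$, with fixed groups $K$ and $U_+$. Write $\fu=\fk\oplus\fp=\fu_+\oplus\fu_-$ for their eigenspace decompositions, and put
\[
\fh=\fk\cap\fu_+,\qquad \fs=\fk\cap\fu_-,\qquad
\ft=\fp\cap\fu_-,\qquad \fn=\fp\cap\fu_+ .
\]
As usual, $\fk$ is assumed to act faithfully on $\fp$. The totally geodesic submanifold $N$ of $P=U/K$ with tangent space $\ft$ and normal space $\fn$ is called \emph{reflective}. We take it to be immersed and simply connected.

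The triple $(\fu,\tau,\sigma)$ is \emph{indecomposable} if no proper non-zero ideal is stable under both involutions. This holds whenever $P$ is irreducible, and every triple is a sum of indecomposable \emph{factors}. On each factor the metric of $P$ is a multiple of the Killing form, positive on $\ft$. It is allowed to be indefinite on $\fp$.

\subsection{Problem Statement}
Denote by $N_R$ the manifold $N$ with its metric multiplied by $R>0$. Throughout, we are in one of two cases:
\begin{enumerate}
\item[(a)] $U/U_+$ is Riemannian and $R>1$ (this includes all compact $P$);
\item[(b)] $P$ is Riemannian of non-compact type and $R<1$.
\end{enumerate}

\begin{problem}[\cite{B1}]\label{problem}
Find an isometric immersion $f$ of an open subset of $N_R$ into $P$, whose tangent spaces are $U$-translates of $\ft$, and whose normal bundle is isomorphic, as a bundle with connection, to that of $N$.
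\end{problem}

Call a solution \emph{strict} if an element of $U$ which moves a tangent space of $f$ to $\ft$ moves the tangential and normal curvature tensors of $f$ to $1/R$ times those of $N$. This is the sense in which the problem is treated in \cite{B1}, where the proof of Theorem 4.1(ii) takes every solution to be strict. We will justify that step for indecomposable triples.

\subsection{Approach}
The proof in \cite{B1} produces solutions from curved flats by a loop group factorization, and then shows that suitable ones are regular. For the classification it appeals to Naitoh's list of Grassmann geometries (see \cite{BENT} and the references there).

We classify first. The rank condition alone forces $P$ to have rank one, and leaves two families (Section \ref{ranksection}). For these, solutions can be written down (Section \ref{examplesection}). The only classification we quote is the classical one in rank one.

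\subsection{Results}
Let $r$ be the rank of $U/U_+$. In case (b) this means the rank of its compact form.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] Problem \ref{problem} has a strict solution.
\item[(ii)] $\dim N\le r$.
\item[(iii)] For each factor with $\ft\neq0$, the compact form of $(P,N)$ is locally one of the following, where $n\geq 2$:
\begin{equation}\label{list}
(S^n,S^k),\quad 1\le k\le (n+1)/2;\qquad\qquad (\CC P^n,\RR P^n).
\end{equation}
\end{enumerate}
If $P$ is compact and $N$ is not flat, no strict solution is complete. If the triple is indecomposable, every solution is strict.
\end{theorem}

For irreducible $P$ this is the classification in \cite{B1}:

\begin{corollary}
Let $P$ be a simply connected irreducible Riemannian symmetric space, and $\dim N>0$. Let $R>1$ if $P$ is compact, and $R<1$ otherwise. Then Problem \ref{problem} is solvable in exactly the following cases:
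\begin{enumerate}
\item[(i)] immersions with flat normal bundle $S^k_R\to S^n$ or $H^k_R\to H^n$, where $k\le(n+1)/2$ and $n\ge2$;
\item[(ii)] Lagrangian immersions $S^n_R\to\CC P^n$ or $H^n_R\to\CC H^n$, where $n\ge2$.
\end{enumerate}
For $P$ compact and $\dim N>1$, no solution is complete.
\end{corollary}

\subsection{Concluding Remarks}
The bound $n\ge 2k-1$ for space forms is due to Cartan \cite{Ca}, and global non-existence for spheres to Moore \cite{Mo}. Our proofs of (i)$\Rightarrow$(ii) and of incompleteness are those of Brander's later note \cite{B2} with the spectral parameter removed. The flatness argument in the second is that of Ferus and Pedit \cite{FP}.

The work closest to Section \ref{ranksection} is by Berndt and Olmos \cite{BO1,BO2}. They proved that a proper totally geodesic submanifold of an irreducible symmetric space has codimension at least the rank, and used the classification of symmetric spaces to decide when equality occurs. Since $\fs$ has codimension $\dim N$ in $\fu_-$, Proposition \ref{rankprop} is essentially the reflective case of their theorem. Our proof does not use it.

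For products, the criterion does need the strict interpretation. Indicating radii in brackets, take
\[
N=S^3(1)\times S^3(2)\subset S^5(1)\times S^4(2),\qquad N_4=S^3(2)\times S^3(4).
\]
Send the first factor of $N_4$ totally geodesically to $S^4(2)$, and a piece of the second to $S^5(1)$ as in Section \ref{examplesection}. This is a solution, although $\dim N=6$ and $r=5$. We make no claim about non-strict solutions for decomposable triples.

Finally, the loop group method yields large families of solutions. We construct only the one needed in each case.

\section{The Basic Equations}\label{equationsection}

A factor with $\ft=0$ has $\fs=0$, by faithfulness. It contributes nothing to $N$ or $r$, and we ignore such factors from now on.

\subsection{Adapted Frames}
A solution $f$ has local lifts $F$ to $U$ for which $F^{-1}\dd F$ has no $\fn$ component:
\[
F^{-1}\dd F=\omega+\beta+\theta,
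\]
with $\omega$, $\beta$, $\theta$ valued in $\fh$, $\fs$, $\ft$ respectively. Identify each tangent space with $\ft$ by means of $\theta$, so that $\beta$ becomes a linear map $B:\ft\to\fs$ at each point. Set
\[
\Omega(x,y)=[x,y]+[Bx,By],\qquad x,y\in\ft .
\]
The four components of the Maurer--Cartan equation are
\begin{gather}
\dd\theta+[\omega\wedge\theta]=0,\qquad \dd\beta+[\omega\wedge\beta]=0,\label{codazzi}\\
[Bx,y]=[By,x],\label{sym}\\
\dd\omega+\tfrac12[\omega\wedge\omega]=-\Omega.\label{gauss}
\end{gather}
The form $\omega$, acting on $\ft\oplus\fn$, is the sum of the tangential and normal connections, and $\II(x,y)=[Bx,y]$ is the second fundamental form. For $N$ itself $B=0$. Hence $f$ is strict if and only if
\begin{equation}\label{strict}
R\,\Omega(x,y)=[x,y].
\end{equation}

\subsection{The Compact Form}\label{compactform}
In case (a), each factor is compact or has $\sigma$ as a Cartan involution. In case (b), $\tau$ is a Cartan involution. We pass to the compact form by multiplying the $(-1)$-eigenspace of the Cartan involution by $i$, and keep the names of the four subspaces. Extend $B$ and $\Omega$ complex linearly, and in case (b) replace $B$ by $iB$. Then $B:\ft\to\fs$ still satisfies \eqref{sym}, and
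\begin{equation}\label{omega}
\Omega(x,y)=[x,y]+\varepsilon[Bx,By],\qquad \varepsilon=\operatorname{sign}(R-1).
\end{equation}
The compact form carries a positive definite inner product with $\langle[x,y],z\rangle=\langle[z,x],y\rangle$, for which the four subspaces are orthogonal.

\subsection{Necessity of the Rank Condition}
Put $\mu=|1-1/R|^{-1/2}$, so that $\varepsilon\mu^2=R/(R-1)$. By \eqref{sym} and \eqref{omega},
\begin{equation}\label{key}
[x+\mu Bx,\;y+\mu By]=\frac{R\,\Omega(x,y)-[x,y]}{R-1}.
\end{equation}
For a strict solution, the graph of $\mu B$ is therefore an Abelian subspace of $\fu_-$ of dimension $\dim N$. This proves (i)$\Rightarrow$(ii).

\section{The Triples Satisfying the Rank Condition}\label{ranksection}

In this section $(\fu,\tau,\sigma)$ is compact and indecomposable, with $\ft\ne0$.

\subsection{Consequences of Indecomposability}

\begin{lemma}\label{basic}
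\begin{enumerate}
\item[(i)] Let $\fw\ne0$ be a subspace of $\fu$, stable under $\tau$ and $\sigma$, with $[\fw^\perp,\fw]\subset\fw$. Then the centralizer of $\fw$ is zero.
\item[(ii)] An $\fh$-invariant subspace $\ft_1\neq0$ of $\ft$ commutes with its orthogonal complement in $\ft$, and with no non-zero element of $\fs\oplus\fn$.
\item[(iii)] If $\ft$ is Abelian, then $\dim\ft=1$ and $\fs\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The subalgebra generated by $\fw$ is normalized by $\fw$ and $\fw^\perp$. It is thus a non-zero stable ideal, hence all of $\fu$, and $\fu$ has no centre.

(ii) Let $\ft_2$ be the complement. Then $[\ft_1,\ft_2]$ lies in $\fh$ and is orthogonal to $\fh$, so it vanishes. Consequently the centralizer $\fw$ of $\ft_1$ in $\fs\oplus\fn$ is normalized by $\fh\oplus\ft$. If $\fw'$ is its complement in $\fs\oplus\fn$, then $[\fw,\fw']$ lies in $\fh\oplus\ft$ and is orthogonal to it, so it also vanishes. Thus $[\fw^\perp,\fw]\subset\fw$. Since $\ft_1$ centralizes $\fw$, part (i) gives $\fw=0$.

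(iii) If $\fs=0$, then $\ft=\fu_-$ is an Abelian ideal, which is impossible. Next, $\langle[\fh,\ft],\ft\rangle=\langle\fh,[\ft,\ft]\rangle=0$, so every line in $\ft$ is $\fh$-invariant. By (ii), each non-zero element of $\ft$ acts injectively on $\fs\oplus\fn$. A weight of $\ft$ on this space is then a real linear form with zero kernel.
\end{proof}

\subsection{Reduction to Rank One}
Up to coverings and congruence, the reflective submanifolds of positive dimension in the compact symmetric spaces of rank one are those in the first two columns below, where $n\ge2$ and $1\le k\le n$ \cite{Le,Wo}.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
P&N&\dim N&r\\ \hline
S^n&S^k&k&\min(k,n+1-k)\\
\CC P^n&\CC P^k&2k&\min(k,n+1-k)\\
\HH P^n&\HH P^k&4k&\min(k,n+1-k)\\
\CC P^n&\RR P^n&n&n\\
\HH P^n&\CC P^n&2n&\le n+1\\
\OO P^2&\OO P^1,\ \HH P^2,\ \OO P^2&\ge8&\le4
\end{array}
\end{equation}
To obtain the last column, note that $U/U_+$ is a Grassmannian in the first three rows and $SU(n+1)/SO(n+1)$ in the fourth. In the last two rows we have bounded $r$ by the rank of $U$.

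\begin{proposition}\label{rankprop}
If $r\ge\dim\ft$, then $(P,N)$ is one of the pairs \eqref{list}, and $r=\dim\ft$.
\end{proposition}

\begin{proof}
By \eqref{table}, it is enough to show that $P$ has rank one.

We first find $b\in\fs$, $b\neq0$, such that $\ad b$ has rank at most one on $\ft$. If $\ft$ is Abelian, Lemma \ref{basic}(iii) provides one. Otherwise, let $\fa\subset\ft$ be a maximal Abelian subspace, of codimension $m\ge1$, and let $\fb$ be maximal Abelian in the centralizer of $\fa$ in $\fs$. If an element of $\fu_-$ commutes with $\fa\oplus\fb$, so do its components in $\ft$ and $\fs$. Hence $\fa\oplus\fb$ is maximal Abelian in $\fu_-$, and
\[
\dim\fb=r-\dim\fa\ge m .
\]
The operators $(\ad b)^2$, $b\in\fb$, are commuting symmetric endomorphisms of $\ft$ which vanish on $\fa$. On a common eigenbasis of $\ft\cap\fa^\perp$ their eigenvalues are $-\lambda_1(b)^2,\dots,-\lambda_m(b)^2$, where the $\lambda_j$ are weights of $\fb$, hence linear. Any $b\ne0$ with $\lambda_2(b)=\dots=\lambda_m(b)=0$ will do.

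By Lemma \ref{basic}(ii) the rank is exactly one. As $\ad b$ is skew and interchanges $\ft$ and $\fn$, it is a plane rotation of $\fp$: there are non-zero vectors $y\in\ft$ and $\xi=[b,y]\in\fn$ such that $b$ commutes with every vector of $\fp$ orthogonal to both.

Suppose that $P$ has rank at least two. The centralizer of $y$ in $\fp$ is $\sigma$-stable, so it contains a non-zero $z\perp y$ lying in $\ft$ or in $\fn$. We have $\langle \xi,z\rangle=\langle b,[y,z]\rangle=0$. Therefore $z$ commutes with $b$, and so also with $\xi$.

Put $\fw=[z,\fu]$. Then $\fw^\perp$ is the centralizer of $z$, so Lemma \ref{basic}(i) applies to $\fw$. Since $y,\xi\in\fw^\perp$, the element $b$ commutes with $\fw\cap\fp$. But $\ad z$ is invertible on $\fw$, so $\fw\cap\fk=[z,\fw\cap\fp]$, and $b$ commutes with this as well. Hence $b=0$, a contradiction.
\end{proof}

In particular, $r\le\dim\ft$ for every factor of an arbitrary triple. Both sides are additive, so condition (ii) of Theorem \ref{main} forces equality in each factor. This proves (ii)$\Rightarrow$(iii).

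\section{Explicit Solutions}\label{examplesection}

We now prove (iii)$\Rightarrow$(i). A product of strict solutions is strict, so we may assume that the compact form is one of \eqref{list}.

For these pairs every solution is strict. Indeed, $N$ has constant curvature, so the two sides of \eqref{strict} agree on $\ft$. In the first family both vanish on $\fn$, and in the second $\fh=\mathfrak{so}(n)$ acts faithfully on $\ft$.

When $\dim N=1$ a geodesic is a solution. Otherwise, normalize the curvature of $N$ to $\pm1$. For Riemannian $P$ we need an immersion of curvature $\pm1/R$ of one of two kinds.
\begin{itemize}
\item In a real space form, where we may take $n=2k-1$, it must have flat normal bundle. This holds if there are orthogonal coordinates in which the mixed second derivatives of $f$ are combinations of $f$ and its first derivatives, since the shape operators are then simultaneously diagonal.
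\item In a complex space form it must be Lagrangian. The complex structure then identifies the normal connection with the tangential one. Any $n$-dimensional immersion which is horizontal for the Hopf fibration projects isometrically to a Lagrangian one.
\end{itemize}

No novelty is claimed for the submanifolds below. The one in the sphere is a Ribaucour transform, in the sense of Dajczer and Tojeiro \cite{DT}, of a degenerate solution. The one in $H^{2k-1}$ is modelled on Schur's pseudosphere \cite{Sc}, and the one in $\CC H^n$ uses the Legendre curve construction found in \cite{CLU}.

\subsection{The Compact Case}
Let $c=\sqrt{R-1}$. For a real vector $x$ with positive entries, define a complex vector $\gamma(x)$ by $\gamma_j=x_je^{ic\log x_j}$. Then
\[
|\gamma|=|x|,\qquad |\dd\gamma|^2=R\,|\dd x|^2,\qquad
\sum\bar\gamma_j\,\dd\gamma_j=(1+ic)\sum x_j\,\dd x_j .
\]
Thus $\gamma$ maps the positive part of $S^n$ horizontally into $S^{2n+1}$, and
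\[
x\longmapsto\big[x_0^{1+ic}:\dots:x_n^{1+ic}\big]
\]
is a solution in $\CC P^n$.

For the sphere, use the local parametrization of $S^{m+1}\subset\CC\times\RR^m$ given, for $|w|<1$, by
\[
\Phi(t,w)=\frac{\big((1-|w|^2)e^{it},\,2w\big)}{1+|w|^2},\qquad
|\dd\Phi|^2=\frac{(1-|w|^2)^2\dd t^2+4|\dd w|^2}{(1+|w|^2)^2}.
\]
For $x\in\RR^{k-1}$ with positive entries and $|x|<1$, set
\[
f(t,x)=\Phi\big(\sqrt R\,t,\gamma(x)\big)\in S^{2k-1}.
\]
Its metric is $R$ times that of $\Phi(t,x)\in S^k$. The map $G=(1+|x|^2)f$ has $G_{x_ix_j}=0$ for $i\ne j$, and $G_{tx_j}$ is a multiple of $G_t$. So the normal bundle of $f$ is flat.

\subsection{The Non-Compact Case}\label{hyperbolic}
Let $R<1$. For small $\rho>0$, and $u\in\RR^m$, put
\[
E(\rho)=\sqrt{R(1+\rho^2)/\rho^2-1},\qquad
T_m(u)=\tfrac1{\sqrt m}\,(e^{iu_1},\dots,e^{iu_m}).
\]
In $H^{2k-1}\subset\RR^{1,1}\times\CC^{k-1}$, take
\[
f=\big(\sqrt{1+\rho^2}\cosh\psi,\ \sqrt{1+\rho^2}\sinh\psi,\ \rho\,T_{k-1}(u)\big),
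\qquad \psi'(\rho)=\frac{E}{1+\rho^2}.
\]
The normal bundle is flat, because $f_{u_iu_j}=0$ for $i\ne j$ and $f_{\rho u_j}=f_{u_j}/\rho$.

In the quadric $\langle z,z\rangle=-1$ of $\CC^{1,n}$, restrict $u$ to $\sum u_j=0$ and take
\[
f=\big(\sqrt{1+\rho^2}\,e^{i\chi},\ \rho\,e^{i\psi}\,T_n(u)\big),
\qquad \chi'(\rho)=\frac{\rho E}{1+\rho^2},\quad \psi'(\rho)=\frac E\rho .
\]
This is horizontal, because $\sum\dd u_j=0$ and $(1+\rho^2)\chi'=\rho^2\psi'$.

In both cases the induced metric is
\[
\frac{1+E^2}{1+\rho^2}\,\dd\rho^2+\rho^2|\dd T|^2=R\,\frac{\dd\rho^2}{\rho^2}+\rho^2|\dd T|^2 .
\]
As $|\dd T|^2$ is flat, this has constant curvature $-1/R$.

\subsection{The Indefinite Case}
It remains to treat case (a) when $\sigma$ is a Cartan involution. The Lie algebra is then $\fh+i\fs+\ft+i\fn$, where $\fh+\fs+\ft+\fn$ belongs to one of the hyperbolic spaces of Section \ref{hyperbolic}. Let $\omega+\beta+\theta$ come from the solution found there for the scale $1/R$, so that $[Bx,By]=(R-1)[x,y]$. The form
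\[
\omega+i\sqrt R\,\beta+R\,\theta
\]
clearly satisfies \eqref{codazzi} and \eqref{sym}. It satisfies \eqref{gauss} because $R^2-R(R-1)=R$. Integrating it gives a frame of an immersion with the same connection $\omega$, whose metric is $R^2$ times that of $N_{1/R}$. This is a solution for the scale $R$.

\section{Non-Existence of Complete Solutions}

Let $P$ be compact and $f:M\to P$ a complete strict solution. Put $\hat\theta=\theta+\mu\beta$. A change of adapted frame acts on $\hat\theta$ by an element of $\Ad K$. So $|\hat\theta|^2$ is a globally defined metric on $M$, and it is complete because it dominates $|\theta|^2$.

By \eqref{key}, the image of $\hat\theta$ at each point is Abelian. Its dimension is $\dim N=r$, so it is maximal Abelian in $\fu_-$. All such subspaces are conjugate under $U_+$. Locally, then, there is a $U_+$-valued function $h$ such that $\eta=\Ad_h^{-1}\hat\theta$ takes values in a fixed Abelian subspace $\fa$. By \eqref{codazzi},
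\[
\dd\eta=-[\omega'\wedge\eta],\qquad \omega'=\Ad_h^{-1}\omega+h^{-1}\dd h .
\]
The left side lies in $\fa$ and the right side is orthogonal to $\fa$. Hence $\dd\eta=0$, and the metric $|\hat\theta|^2=|\eta|^2$ is flat.

It follows that $M$ is covered by Euclidean space. By \eqref{list}, however, its universal cover $N_R$ is a product of lines and spheres of dimension at least two. No sphere can occur, so $N$ is flat.

\section{Strictness of Solutions}\label{strictsection}

Only the last assertion of Theorem \ref{main} remains. This is the step which is assumed in \cite{B1}.

\begin{proposition}
For an indecomposable triple, every solution is strict.
\end{proposition}

\begin{proof}
We may assume $\dim\ft\ge2$, so that $[\ft,\ft]\ne0$ by Lemma \ref{basic}(iii). Work at one point, in the compact form, and regard elements of $\fh$ as endomorphisms of $\fp$. The isomorphisms of the tangent and normal bundles give $g\in O(\ft)\times GL(\fn)$ with
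\begin{equation}\label{loose}
R\,\Omega(gx,gy)=g\,[x,y]\,g^{-1}.
\end{equation}
Write $\fh=\fh_0\oplus\fh_1$, where $\fh_0=[\ft,\ft]$ and $\fh_1$ is its orthogonal complement. These are commuting ideals, and $\fh_1$ is the kernel of the action on $\ft$.

\smallskip
\emph{Step 1: $\fh_0$ acts irreducibly on $\ft$.}
Let $e_j$ be an orthonormal basis of $\ft$. Taking scalar curvatures in \eqref{loose}, and using \eqref{omega}, gives
\begin{equation}\label{scal}
\sum_{i,j}\langle[Be_i,Be_j],[e_i,e_j]\rangle=-\mu^{-2}\sum_{i,j}|[e_i,e_j]|^2<0 .
\end{equation}
Suppose that $\ft=\ft_1\oplus\ft_2$ is a non-trivial invariant orthogonal splitting, and let $z_j$ be an orthonormal basis of $\ft_2$. By Lemma \ref{basic}(ii), $C=\sum(\ad z_j)^2$ is invertible on $\fs\oplus\fn$ and commutes with $\ad\ft_1$. Put $\zeta=C^{-1}\sum[z_j,Bz_j]$. For $x\in\ft_1$, equation \eqref{sym} gives
\[
CBx=\sum[z_j,[x,Bz_j]]=C[x,\zeta],
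\]
so $Bx=[x,\zeta]$. For $z\in\ft_2$, equation \eqref{sym} now says that $Bz-[z,\zeta]$ commutes with $\ft_1$, so it vanishes too.

Thus $B=[\,\cdot\,,\zeta]$ on all of $\ft$, and \eqref{sym} becomes $[\fh_0,\zeta]=0$. Hence $B$ commutes with $\fh_0$, and
\[
\sum_j\langle[Bx,Be_j],[x,e_j]\rangle=\sum_j\langle Be_j,B[[x,e_j],x]\rangle
=-\tr_{\ft}\big(B^*B\,(\ad x)^2\big)\ge0
\]
for every $x\in\ft$. This contradicts \eqref{scal}.

\smallskip
\emph{Step 2: the tangential curvature.}
By \eqref{loose}, for $X\in\fh_0$ we can write $gXg^{-1}=\alpha X+\phi X$, where $\alpha$ is an automorphism of $\fh_0$ and $\phi X\in\fh_1$. We recall Cartan's argument that holonomy determines curvature. The Killing form of $\fh_0\oplus\ft$ is a non-zero multiple of $\langle\,,\rangle$, on $\ft$ by irreducibility and then on $[\ft,\ft]$ by invariance. On $\fh_0$ it equals $\tr_{\fh_0}(\ad X)^2+\tr_\ft X^2$, which $\alpha$ preserves. So $\alpha$ is orthogonal, and
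\[
\langle[gx,gy],\alpha X\rangle=\langle gXx,gy\rangle=\langle[x,y],X\rangle
\]
shows that $[gx,gy]=\alpha[x,y]$. Therefore
\begin{equation}\label{defect}
R\,\Omega(gx,gy)-[gx,gy]=\phi[x,y],
\end{equation}
and we must show that $\phi=0$.

\smallskip
\emph{Step 3: the normal curvature.}
The form $q(X)=-\tr_\fp X^2$ is invariant and positive definite on $\fh$, and
\begin{equation}\label{trace}
q(X)=q(\alpha X+\phi X),\qquad X\in\fh_0 .
\end{equation}
By invariance, $[\fh_0,\fh_0]$ is $q$-orthogonal to $\fh_1$. Summing \eqref{trace} over a $\langle\,,\rangle$-orthonormal basis of $[\fh_0,\fh_0]$ therefore shows that $\phi$ vanishes there. By Schur's lemma, the centre of $\fh_0$ is either zero, and we are done, or spanned by a complex structure $J$ of $\ft$. In the second case, \eqref{key} and \eqref{defect} give $Z\in\fh_1$ with
\[
[\hat x,\hat y]=\frac{\phi[x,y]}{R-1}=\langle Jx,y\rangle Z,\qquad \hat x:=gx+\mu Bgx .
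\]
Suppose $\dim\ft>2$, and choose unit vectors $x,y$ with $y\perp x,Jx$. Then $\hat x$ commutes with $\hat y$ and $\widehat{Jy}$, hence with their bracket $Z$. So $|Z|^2=\langle[\hat x,\widehat{Jx}],Z\rangle=0$, and $\phi=0$.

\smallskip
\emph{Step 4: surfaces.}
Let $\dim\ft=2$. If $r\ge2$, the pair is in \eqref{list}, and strictness was shown in Section \ref{examplesection}. If $r=1$, apply \eqref{table} with $\tau$ and $\sigma$ interchanged: $\ft\subset\fu_-$ is tangent to $\RR P^2\subset\CC P^2$, to $S^2\subset S^m$, or to $\CC P^1\subset\CC P^m$, where $m\ge2$.

In the first case $\fh_1=0$. In the second, $\fh_0=\mathfrak{so}(2)$, $\fh_1=\mathfrak{so}(m-2)$ and $\fn=\RR^2\otimes\RR^{m-2}$. Thus $\fh_0$ is $q$-orthogonal to $\fh_1$, and \eqref{trace}, with $\alpha=\pm1$, gives $\phi=0$.

We show that the third case has no solutions. Here $\tau$ and $\sigma$ are conjugations by two coordinate reflections of $\CC^{m+1}$, so the compact form of $(P,N)$ is also $(\CC P^m,\CC P^1)$. Thus $f$ is a complex curve and $\II$ is complex bilinear. For a basis $x,y$ of $\ft$, the bracket $[x,y]$ acts on $\fp=\CC\oplus\CC^{m-1}$ as a non-zero multiple of $i\operatorname{diag}(2,1,\dots,1)$. By \eqref{loose}, the moduli of the eigenvalues of $\Omega(x,y)$, on $\ft$ and on $\fn$, are $1/R$ times those of $[x,y]$.

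If $m\ge3$, some complex line in $\fn$ is orthogonal to the values of $\II$. It is annihilated by $B\ft$, so $\Omega(x,y)=[x,y]$ on it. This would force $R=1$.

If $m=2$, then $\II$ is a section of the complex line bundle $T^*M\otimes T^*M\otimes T^\perp M$ over the domain $M$ of $f$. By the Gauss equation it has constant non-zero length, so $\nabla\II=\nu\otimes\II$ for an imaginary-valued 1-form $\nu$. By the Codazzi equation $\nabla\II$ is symmetric, so $\nu$ is complex linear, and hence zero. Thus $\II$ is parallel, and the normal curvature is twice the tangential curvature. The eigenvalues above make it one half in modulus, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
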